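# A Direct Proof of the Reduction from Asynchronous Round-Based Distributed Algorithms to Finite-Counter Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** An asynchronous round-based algorithm is run by arbitrarily many processes, which may be arbitrarily many rounds apart. Bertrand, Ghorpade and Rubin showed that verifying such algorithms against history state-count logic reduces, soundly and completely, to LTL model checking over finite-counter systems. Their proof composes six transformations of transition systems. We give a short direct proof for the same counter systems. Each update is annotated with the messages that its process has received. Soundness then follows from one stable sort, and completeness from a running maximum. The argument yields all four of their reduction theorems and does not use one of their three conditions on the algorithm.

## 1 Introduction

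In many consensus and leader-election algorithms, identical processes work through numbered rounds and act on the number of messages they have received for their current round. Neither the number of processes nor the distance between their rounds is bounded. Counting the processes in each local state therefore calls for infinitely many counters.

Bertrand, Ghorpade and Rubin [1] proved that finitely many counters suffice for properties that depend only on how often each location is visited in each round. Their main theorem reduces parameterized verification, for a logic of such properties, to LTL model checking over a finite-counter system. The proof passes through five intermediate transition systems. It uses a forward simulation, a refinement mapping, three bisimulations, and a commutation lemma followed by a limit of reorderings.

In this work, we compare executions with paths of the final counter system directly. We keep the process identities and the received messages, which [1] removes first, and record them in a *log*. This shortens both directions.

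- *Soundness.* An entry of a log depends on the other processes through a single inequality: what was received must have been sent. A stable sort by round preserves this inequality. No swaps are needed, and infinite executions need no limit argument.
- *Completeness.* The refinement mapping of [1] reconstructs every inbox from a state that has forgotten it, and must restore all inboxes after each step. In a log, the previous inbox is available. The next one is its coordinatewise maximum with a witness for the guard.

**Brief Overview.** § 2 recalls the model and the logic. § 3.1 writes out the counter systems. § 3.2 proves that they have the right traces, and § 3.3 proves the translation to LTL correct. These proofs use no result of [1]. App. A discusses two semantic conventions and is not needed for the main theorem.

**Related Work.** The model, the logic, the counter systems and the reduction theorems are due to [1], whose proof is the only earlier one we know. Our contribution is the shorter argument.

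Reordering executions by round goes back to the communication-closed layers of Elrad and Francez [2]. It underlies the reductions in [3, 4, 5] as well as [1]. Our sorting step is an instance of Lamport's observation that ordering events by logical timestamps respects causality [6]. Stoilkovska, Konnov, Widder and Zuleger [7] replaced guards on received messages by guards on sent messages, and the monotonicity condition of [1] is adapted from their work. Counting identical processes is classical [8], as is the use of history information in refinement proofs [9].

## 2 Modeling Asynchronous Round-Based Distributed Algorithms

The definitions in this section follow [1]. Vectors are compared coordinatewise.

### 2.1 Round-based Process Templates

**Definition 1 (Templates).** A *template* $\mathcal T$ with jump bound $b\in\mathbb N$ consists of:

- a finite set of parameters, containing $n$, and a linear-arithmetic *resilience condition* $\mathsf{rc}$ on them;
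- finite sets $\mathcal L$ of locations, $\mathcal I\subseteq\mathcal L$ of initial locations, and $\mathcal M$ of message types;
- a map $\mathsf{Bcast}:\mathcal L\to\mathcal M\cup\{\bot\}$;
- finitely many *rules* $\rho=(\ell,\ell',k,g)$, each leading from a location $\ell$ to a location $\ell'$, with a *type* $k\in\{0,\dots,b\}$ and a linear-arithmetic *guard* $g$ over $\mathcal M$ and the parameters.

Two conditions are imposed.

- **(A)** The rules of type $0$ form an acyclic graph.
- **(M)** Suppose that $\rho$ has type $0$ and that a possibly empty path of type-$0$ rules leads from the end of $\rho$ to the start of $\rho'$. Then the guard of $\rho'$ is monotone in every message variable of the guard of $\rho$: increasing that variable cannot turn it from true to false.

In [1], type-$0$ rules are also forbidden to enter $\mathcal I$. We do not need this.

A parameter valuation $\nu\models\mathsf{rc}$ determines a system $\mathsf{RDTS}(\mathcal T,\nu)$ of $\nu(n)$ processes. Each process has a *position* $(\ell,r)\in\mathcal L\times\mathbb N$, where $r$ is its round. For every round it also has an *inbox* in $\mathbb N^{\mathcal M}$. The network records the number $N(m,r)$ of broadcasts of type $m$ with round tag $r$. Initially, the processes are placed in $\mathcal I\times\{0\}$, and all message counts are zero. There are two kinds of action.

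- A *receive* increments coordinate $m$ of one process's round-$r$ inbox, provided that it is below $N(m,r)$.
- An *update* $\mathsf{Update}(i,\rho,r)$, with $\rho=(\ell,\ell',k,g)$, requires that process $i$ is at $(\ell,r)$ and that its round-$r$ inbox satisfies $g$ under $\nu$. It moves $i$ to $(\ell',r+k)$ and increments $N(\mathsf{Bcast}(\ell'),r+k)$.

Here and below, increments at $\bot$ are ignored. An *execution* is any finite or infinite sequence of enabled actions from an initial configuration. The parameterized system $\mathsf{PRDTS}(\mathcal T)$ is the disjoint union of these systems over all $\nu\models\mathsf{rc}$.

### 2.2 History State-Count Properties and Logic

Each update makes one *visit* to the position it enters. We fix $\varepsilon\in\{0,1\}$ and also count $\varepsilon$ visits for the initial position of each process. All results hold for both choices. The *trace* of an execution maps each position $(\ell,r)$ to its number of visits $\kappa(\ell,r)$. A *history state-count* (HSC) property prescribes a set of allowed traces for each $\nu$. A system satisfies it if all its traces are allowed.

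**Definition 2 (HSCL).** A formula of *history state-count logic* over $\mathcal X\subseteq\mathcal L$ is a Boolean combination of atoms

$$\forall r.\ \sum_{\ell\in\mathcal X}c_\ell\,\kappa(\ell,r)\le t
\qquad\text{and}\qquad
\sum_{\ell\in\mathcal X}c_\ell\sum_{r\in\mathbb N}\kappa(\ell,r)\le t,$$

where $c_\ell\in\mathbb N$ and the *threshold* $t$ is an affine function of the parameters with integer coefficients.

The formula $\mathsf{LTL}(\varphi)$ is obtained from $\varphi$ by replacing these atoms with, respectively,

$$\mathbf G\Big(\sum_{\ell\in\mathcal X}c_\ell\,\mathsf{local}(\ell)\le t\Big)
\qquad\text{and}\qquad
\mathbf G\Big(\sum_{\ell\in\mathcal X}c_\ell\,\mathsf{cumul}(\ell)\le t\Big).$$

The counters $\mathsf{local}$ and $\mathsf{cumul}$ are defined in § 3.1.

### 2.3 Verification Problems

A *finite-counter system* has finitely many variables over $\mathbb N$, with initial states and transitions defined in linear arithmetic. A *path* is a finite or infinite sequence of transitions from an initial state. It satisfies $\mathbf Gp$ if all its states satisfy $p$. The system satisfies a formula if all its paths do. For the formulas above, one may equivalently add an idle loop at every state and consider only maximal paths.

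We prove the following four reductions. Theorem numbers of [1] refer to its arXiv version.

| Problem | Target system | In [1] | Here |
|---|---|---|---|
| Fixed instance, HSC | one-counter | Thm. 9 | Thm. 8 |
| Parameterized, HSC | finite-counter | Thm. 10 | Thm. 8 |
| Fixed instance, HSCL | finite-state, with LTL | Thm. 13 | Thm. 10 |
| Parameterized, HSCL | finite-counter, with LTL | Thm. 14 | Thm. 10 |

Two conventions must agree on the two sides of a reduction. First, executions in [1] need not be maximal, and its proof of the LTL translation compares all executions of both systems. We do the same, although [1, App. A.3] restricts counter systems to maximal paths. Second, [1] defines traces with $\varepsilon=0$ but initializes its counters as for $\varepsilon=1$. We use one value throughout. App. A shows that either mismatch would make the equivalence false. It also gives a reduction for maximal executions.

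## 3 Reductions

### 3.1 The Counter Systems

Fix a template $\mathcal T$ and an HSCL formula $\varphi$ over $\mathcal X$. Let $B$ be one more than the maximum of $0$ and the thresholds of $\varphi$. When no formula is given, take $\mathcal X=\emptyset$.

**Definition 3 (Counter system).** The system $\mathcal C$ has the following counters:

- the parameters, which never change, and a *frontier* $f$;
- *window counters* $\mathsf{loc}(\ell,d)$ and $\mathsf{msg}(m,d)$, for $\ell\in\mathcal L$, $m\in\mathcal M$ and *depths* $0\le d\le b$;
- *history counters* $\mathsf{local}(\ell)$ and $\mathsf{cumul}(\ell)$, for $\ell\in\mathcal X$.

Initially, $\mathsf{rc}$ holds, $\mathsf{loc}(\cdot,0)$ is supported on $\mathcal I$ and sums to $n$, and $\mathsf{local}(\ell)=\mathsf{cumul}(\ell)=\min(B,\varepsilon\,\mathsf{loc}(\ell,0))$. The remaining counters are zero.

For each rule $\rho=(\ell,\ell',k,g)$ and each $0\le h\le k$, a transition $(\rho,h)$ does the following.

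1. *Test.* Require that $\mathsf{loc}(\ell,k-h)>0$ and that some $W\in\mathbb N^{\mathcal M}$ with $W\le\mathsf{msg}(\cdot,k-h)$ satisfies $g$.
2. *Shift.* Add $h$ to $f$. Move the window counters from each depth $d$ to depth $d+h$, discarding those beyond $b$ and filling depths $0,\dots,h-1$ with zeros. If $h>0$, reset $\mathsf{local}$ to zero.
3. *Fire.* Decrement $\mathsf{loc}(\ell,k)$. Increment $\mathsf{loc}(\ell',0)$ and $\mathsf{msg}(\mathsf{Bcast}(\ell'),0)$. If $\ell'\in\mathcal X$, increment $\mathsf{local}(\ell')$ and $\mathsf{cumul}(\ell')$, capping both at $B$.

This is a finite-counter system. The minima and maxima are finite case distinctions. The quantifier over $W$ can be removed by Presburger quantifier elimination, as in [1], or by storing $W$ in $|\mathcal M|$ extra counters.

Omitting the history counters gives $\mathsf{PRDTS}^{\mathsf{BWA}}(\mathcal T)$. Omitting $f$ instead gives $\mathsf{PRDTS}^{\mathsf{RIA}}(\mathcal T,\varphi)$. Their parts with parameter values $\nu$ are $\mathsf{RDTS}^{\mathsf{BWA}}(\mathcal T,\nu)$ and $\mathsf{RDTS}^{\mathsf{RIA}}(\mathcal T,\nu,\varphi)$. The omitted counters affect neither the test nor the retained counters, so the paths of both systems are exactly the projections of the paths of $\mathcal C$. In the trace of a BWA path, a transition $(\rho,h)$ taken at frontier $f$ is a visit to $(\ell',f+h)$, and initial visits are counted as before.

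These are the systems of [1, App. B] with the successive projections written out. There, a transition comes from an update whose source round $r$ satisfies $r\le f\le r+k$, and it is our transition with $h=r+k-f$. The tool encoding in [1, App. D] additionally batches jumps and bounds the population of the window from below. Like the proofs in [1], ours concern the systems of App. B.

### 3.2 Reductions for HSC Properties

Fix $\nu\models\mathsf{rc}$. Throughout, $\rho$ denotes the rule $(\ell,\ell',k,g)$.

#### Step 1. Logs

A *move* $e=(i,\rho,r,R)$ is an update $\mathsf{Update}(i,\rho,r)$ annotated with a vector $R\in\mathbb N^{\mathcal M}$. Its *source round* is $r$, and its *target round* is $\mathsf{tgt}(e)=r+k$. For a finite sequence $u$ of moves, let $N_u(m,r)$ count the moves of $u$ that have target round $r$ and broadcast $m$.

A *log* is an initial placement of the processes followed by a finite or infinite sequence of moves. Each move $(i,\rho,r,R)$, with preceding prefix $u$, must satisfy three conditions.

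- **(L1)** The last move of $i$ in $u$ enters $(\ell,r)$. If there is no such move, $i$ starts at $(\ell,r)$.
- **(L2)** $R\models g$ and $R\ge R^-$. Here $R^-$ is the vector of the last move of $i$ in $u$ with source round $r$, or $0$ if there is none.
- **(L3)** $R\le N_u(\cdot,r)$.

Only (L3) involves other processes. The trace of a log is defined as for executions.

**Lemma 4.** *From each initial placement, executions and logs have the same sequences of updates.*

*Proof.* Given an execution, annotate each update with the inbox on which its guard was evaluated. Inboxes never decrease and never exceed the network counts, so the result is a log. Conversely, given a log, deliver the round-$r$ messages $R-R^-$ to process $i$ just before each move $(i,\rho,r,R)$, and deliver nothing else. This is possible by (L2) and (L3). The inbox is then $R$, so the update is enabled by (L1) and (L2). ∎

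#### Step 2. Sorting

A log is *sorted* if its target rounds are nondecreasing.

**Lemma 5.** *The moves of every log can be permuted to form a sorted log. In particular, the trace is unchanged.*

*Proof.* By (A), a process enters each position at most once. Hence at most $\nu(n)|\mathcal L|$ moves have any given target round. List the moves with target round $0$, then those with target round $1$, and so on, keeping the original order within each group. Every move appears, since the groups are finite. If $e'$ preceded $e$ and $\mathsf{tgt}(e')\le\mathsf{tgt}(e)$, then $e'$ still precedes $e$.

The target rounds of a single process never decrease. Its moves therefore keep their order, which preserves (L1) and (L2). If $e$ has source round $r$, every move counted in (L3) for $e$ has target round $r\le\mathsf{tgt}(e)$, and so still precedes $e$. This preserves (L3). ∎

#### Step 3. Reading the Counters

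Let $u$ be a finite sorted log. Let $f_u$ be its last target round, or $0$ if it has no moves. Let $P_u(\ell,r)$ be the number of processes at $(\ell,r)$ after $u$, and let $V_u$ be the trace of $u$. The tables $P_u,N_u,V_u$ vanish at rounds above $f_u$. We extend them by zero to negative rounds. Define the state $\mathsf{view}(u)$ of $\mathcal C$ to have parameters $\nu$, frontier $f=f_u$, and

$$\begin{aligned}
\mathsf{loc}(\ell,d)&=P_u(\ell,f-d), &\qquad \mathsf{local}(\ell)&=\min\big(B,\,V_u(\ell,f)\big),\\
\mathsf{msg}(m,d)&=N_u(m,f-d), & \mathsf{cumul}(\ell)&=\min\Big(B,\,\sum_r V_u(\ell,r)\Big).
\end{aligned}\tag{1}$$

**Lemma 6.** *If $ue$ is a finite sorted log and $e=(i,\rho,r,R)$, then the transition $(\rho,h)$ with $h=r+k-f_u$ leads from $\mathsf{view}(u)$ to $\mathsf{view}(ue)$.*

*Proof.* Round $r$ is occupied after $u$, and $ue$ is sorted. Thus $r\le f_u\le r+k$, that is, $0\le h\le k$. Depth $k-h$ holds round $r$, so *Test* succeeds with $W=R$.

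Since the tables vanish above $f_u$, the state after *Shift* is given by (1) with $f=f_u+h=r+k$. Rounds $r$ and $r+k$ now lie at depths $k$ and $0$. Appending $e$ decrements $P(\ell,r)$ and increments $P(\ell',r+k)$, $N(\mathsf{Bcast}(\ell'),r+k)$ and $V(\ell',r+k)$. The resulting change in (1) is exactly *Fire*. ∎

So the views of the successive prefixes of a sorted log form a path of $\mathcal C$, which we call *the path of the log*. It has the same trace as the log.

**Proposition 7 (Completeness).** *Every path of $\mathcal C$ with parameters $\nu$ is the path of a sorted log.*

*Proof.* Every initial state is the view of an initial placement. We append one move for each transition, maintaining the following invariant.

> (∗) In a move $(i,\rho,r,R)$, each message type $m$ with $R(m)>0$ occurs in the guard of this move or of an earlier move of $i$ with source round $r$.

Suppose that $u$ has been built and that the path continues from $\mathsf{view}(u)$ by $(\rho,h)$. Put $r=f_u+h-k$. By *Test* and (1), some process $i$ is at $(\ell,r)$, and some $W\le N_u(\cdot,r)$ satisfies $g$. We may take $W$ to be zero on the message types that do not occur in $g$. With $R^-$ as in (L2), append the move $e=(i,\rho,r,R)$, where

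$$R=\max(R^-,W)\qquad\text{coordinatewise.}$$

Then (L1), (∗) and $R\ge R^-$ hold by construction. Condition (L3) holds because both $R^-$ and $W$ are at most $N_u(\cdot,r)$.

It remains to check that $R\models g$. If $R(m)>W(m)$, then $R^-(m)>0$. By (∗), $m$ occurs in the guard of an earlier move of $i$ with source round $r$. Process $i$ is still in round $r$, so that move and all its later moves in $u$ have type $0$, and they lead to $\ell$. By (M), $g$ is monotone in $m$. Raising $W$ to $R$ one coordinate at a time therefore keeps $g$ true.

Thus $ue$ is a log. It is sorted because $\mathsf{tgt}(e)=f_u+h$. By Lemma 6, $\mathsf{view}(ue)$ is the next state of the path. Earlier moves are never changed, so the construction also covers infinite paths. ∎

**Theorem 8.** *For every template $\mathcal T$ and every $\nu\models\mathsf{rc}$, the system $\mathsf{RDTS}^{\mathsf{BWA}}(\mathcal T,\nu)$ is a one-counter system with a nondecreasing counter, and it satisfies the same HSC properties as $\mathsf{RDTS}(\mathcal T,\nu)$. The finite-counter system $\mathsf{PRDTS}^{\mathsf{BWA}}(\mathcal T)$ satisfies the same HSC properties as $\mathsf{PRDTS}(\mathcal T)$.*

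*Proof.* By Lemmas 4 and 5, executions and sorted logs have the same traces. By Lemma 6 and Proposition 7, so do sorted logs and paths. Every reachable state is a view, so its window counters are at most $\nu(n)|\mathcal L|$. Only the nondecreasing counter $f$ can be unbounded. The parameterized statement follows by taking the union over $\nu$. ∎

### 3.3 Further Reductions for HSCL Formulas

**Proposition 9 (Translation).** *The trace of a sorted log satisfies $\varphi$ if and only if its path satisfies $\mathsf{LTL}(\varphi)$.*

*Proof.* For a fixed log, it suffices to treat one atom, with weights $c_\ell$ and threshold $t$. The caps in (1) can be ignored. Indeed, if a counter of positive weight equals $B$, then the capped and uncapped sums both exceed $t$. Otherwise the two sums are equal.

Let $\kappa$ be the trace and $u_j$ the prefix with $j$ moves. Put $S(r)=\sum_\ell c_\ell\,\kappa(\ell,r)$ and $S_j(r)=\sum_\ell c_\ell V_{u_j}(\ell,r)$. The claim for the two kinds of atom follows from

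$$\sup_j S_j(f_{u_j})=\sup_r S(r)
\qquad\text{and}\qquad
\sup_j\sum_r S_j(r)=\sum_r S(r).$$

The second identity holds because every visit occurs in a finite prefix. In the first, "$\le$" follows from $S_j\le S$. For "$\ge$", suppose that $S(r)>0$. Only finitely many moves have target round $r$. Let $j$ be the index of the last one. If there is none, the visits are initial, so $r=0$, and we take $j=0$. In both cases $f_{u_j}=r$ and $S_j(r)=S(r)$. ∎

**Theorem 10 (Main theorem).** *For every template $\mathcal T$ and every HSCL formula $\varphi$, the system $\mathsf{PRDTS}^{\mathsf{RIA}}(\mathcal T,\varphi)$ is a finite-counter system, and*

$$\mathsf{PRDTS}(\mathcal T)\models\varphi\iff\mathsf{PRDTS}^{\mathsf{RIA}}(\mathcal T,\varphi)\models\mathsf{LTL}(\varphi).$$

*For each $\nu\models\mathsf{rc}$, the system $\mathsf{RDTS}^{\mathsf{RIA}}(\mathcal T,\nu,\varphi)$ is finite-state, and it satisfies $\mathsf{LTL}(\varphi)$ if and only if $\mathsf{RDTS}(\mathcal T,\nu)\models\varphi$.*

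*Proof.* Fix $\nu$. By Lemmas 4 and 5, all executions satisfy $\varphi$ if and only if all sorted logs do. By Proposition 9, this holds if and only if the paths of all sorted logs satisfy $\mathsf{LTL}(\varphi)$. By Proposition 7, these are all the paths of $\mathcal C$ with parameters $\nu$. The formula does not mention $f$, so $f$ may be omitted. In reachable states, the window counters are at most $\nu(n)|\mathcal L|$ and the history counters are at most $B$, which leaves finitely many states. Taking the union over $\nu$ gives the parameterized equivalence, and § 3.1 shows that this union is a finite-counter system. ∎

## 4 Conclusion

The reduction rests on one correspondence: the paths of the counter system are the sorted logs, seen through a window of $b+1$ rounds. Each hypothesis on templates has a single role. Acyclicity bounds the number of moves into a round. Monotonicity ensures that the running maximum satisfies the guard, and it is used only for completeness.

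## A Details on Section 2.3

### A.1 Why the Conventions Must Agree

**Initial visits.** Take one process, one initial location $s$, and no rules. The formula $\forall r.\ \kappa(s,r)\le0$ holds when $\varepsilon=0$. Its translation fails if the history counters are initialized with $\varepsilon=1$.

**Maximal paths.** Take the initial location $s$, type-$0$ rules $s\to x$ and $x\to y$, and a type-$1$ rule $s\to z$. All guards are true, and nothing is broadcast. Let

$$\psi=\neg\Big(\sum_r\big(\kappa(y,r)+\kappa(z,r)\big)\le n-1\Big).$$

Suppose that the counter system, without idle loops, is evaluated on maximal paths only. For $n=1$, all these paths satisfy $\mathsf{LTL}(\psi)$, but the empty execution violates $\psi$.

Requiring executions to be maximal too does not restore the equivalence. For $n=2$, every maximal execution satisfies $\psi$. However, the path that takes $s\to x$ and then $s\to z$ is maximal, because the process at $x$ is now at depth $1$. This path violates $\mathsf{LTL}(\psi)$.

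The choice of paths is immaterial for formulas built from atoms by $\wedge$ and $\vee$, such as agreement, validity and leader uniqueness. A violation of such a formula persists when the path is extended.

### A.2 Maximal Executions

Two extra bits give a reduction for maximal executions and arbitrary formulas. Call a round $r$ *live* after a finite log $u$ if some rule $(\ell,\ell',k,g)$ has $P_u(\ell,r)>0$ and $N_u(\cdot,r)\models g$. For a round in the window, this is a linear-arithmetic condition on the counters.

Extend $\mathsf{PRDTS}^{\mathsf{RIA}}(\mathcal T,\varphi)$ by bits $\mathsf{pending}$ and $\mathsf{stop}$, both initially false. *Shift* sets $\mathsf{pending}$ whenever it discards a live round. A new transition, enabled whenever $\mathsf{stop}$ is false, sets $\mathsf{stop}$. It also sets $\mathsf{pending}$ if the window contains a live round. No transition is enabled once $\mathsf{stop}$ is set.

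**Proposition 11.** *All maximal executions of $\mathsf{PRDTS}(\mathcal T)$ satisfy $\varphi$ if and only if all maximal paths of the extended system satisfy*

$$\big(\mathbf G\,\neg(\mathsf{stop}\wedge\mathsf{pending})\big)\to\mathsf{LTL}(\varphi).$$

*Proof.* An execution with finitely many updates is finite. It is maximal exactly when every process has received every message and no round is live. Outstanding messages can always be delivered at the end. By Lemma 4, maximal executions therefore correspond to the logs that are infinite or that end with no live round. Sorting preserves this class, since it preserves the length and, for a finite log, the final tables $P$ and $N$.

A maximal path of the extended system is either an infinite path of the original system, or a finite one followed by the new transition. In a sorted log, the entries of $P$ and $N$ for a discarded round never change again. So in the finite case, $\mathsf{pending}$ ends true exactly when the corresponding log ends with a live round. By Lemma 6 and Proposition 7, the maximal paths that satisfy the premise thus come exactly from the sorted logs in the above class. Proposition 9 completes the proof. ∎
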